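\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\newtheorem{ThmIntro}{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Rec}[equation]{Recollection}
\newtheorem{Rem}[equation]{Remark}
\theoremstyle{definition}
\newtheorem*{Cont*}{Contents}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Loc}{Loc}
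\newcommand{\MMod}{\text{-}\mathsf{Mod}}
\newcommand{\MMack}{\text{-}\mathsf{Mack}}
\newcommand{\Cell}{\mathsf{Cell}(G)}
\newcommand{\KK}{\mathsf{KK}}
\newcommand{\Rep}{\mathrm{R}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\ov}{\overline}
\newcommand{\Tate}{\widehat{\mathrm H}}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbF}{\mathbb F}

\begin{document}

\title[The Greenlees--May splitting without denominators]{The Greenlees--May splitting\\ without inverting the group order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bouc, Dell'Ambrogio and Martos proved that, once the order of a finite group $G$ is inverted, Brauer quotients split the category of Mackey modules over a Green functor into module categories over skew group rings. We remove the hypothesis on $|G|$. For an arbitrary Green functor, we give a necessary and sufficient condition for their functor to be an equivalence, and we classify all product decompositions of the category of Mackey modules by congruences attached to the elementary abelian sections of~$G$. Both results come from a computation of the centre of this category up to nilpotents and powers. As an application, we determine all splittings of the Kasparov category of $G$-cell algebras over any subring of the rationals.
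\end{abstract}

\maketitle

\section{Introduction and results}
\label{sec:intro}

In all that follows $G$ is a finite group, and $W_H=N_G(H)/H$ is the Weyl group of a subgroup $H\leq G$.

By a theorem of Greenlees--May \cite[App.\,A]{GM95} and Th\'evenaz--Webb \cite{TW95}, a rational Mackey functor for $G$ amounts to one rational representation of $W_H$ for each conjugacy class $\Cl(H)$ of subgroups. Bouc, Dell'Ambrogio and Martos \cite{BDM24} extended this to modules over a Green functor~$R$. The Brauer quotient $\ov M(H)$ of a Mackey $R$-module $M$ is a module over the skew group ring $E_H:=\ov R(H)\rtimes W_H$, so there is a functor
\begin{equation}\label{eq:Br}
\Br=(\Br_H)\colon R\MMack\longrightarrow\prod_{\Cl(H)}E_H\MMod .
\end{equation}
Their main theorem says that $\Br$ is an equivalence if $|G|$ is invertible in~$R$.

Without this hypothesis, decompositions of $R\MMack$ are known for particular Green functors, above all the Burnside functor \cite{Dress69} \cite[\S17]{TW95}, and some universal ones come from the crossed Burnside ring \cite[\S7.5]{BD20}. For cyclic $p$-groups and under conditions on $R$, Chan and Wisdom \cite{CW25} split the algebraic $G$-theory of $R$, though not its module category. Here we determine all splittings of $R\MMack$, for every $G$ and every~$R$. Green functors are associative and unital, but we assume neither commutativity nor any finiteness condition.

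\begin{center} $***$ \end{center}

The obstructions are iterated Brauer quotients. For a module $V$ over a finite group $P$, put $V[P]:=V^P/\sum_{U\lneq P}\tr_U^P(V^U)$. A \emph{section} of $G$ is a pair of subgroups $(H,K)$ with $H$ a proper normal subgroup of~$K$. We call it \emph{elementary abelian}, or \emph{of prime order}, if $K/H$ is so. Each section gives a ring and two ring maps
\begin{equation}\label{eq:gluing}
\ov R(H)^{K/H}\xrightarrow{\ q\ }\ov R(H,K):=\ov R(H)[K/H]\xleftarrow{\ \rho\ }\ov R(K),
\end{equation}
where $q$ is the projection and $\rho$ is induced by $\res^K_H$. Our first result gives the exact range of the splitting.

\begin{ThmIntro}\label{Thm:criterion}
For any Green functor $R$ for $G$, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item The functor $\Br$ of \eqref{eq:Br} is an equivalence.
\item $\Br$ is full.
\item $\Br$ is faithful.
\item $\Br$ is exact.
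\item For every $H\leq G$ there is an $s\in\ov R(H)$ with $\sum_{w\in W_H}c_w(s)=1$.
\item $\ov R(H,K)=0$ for every elementary abelian section $(H,K)$.
\end{enumerate}
If $R$ is commutative, sections of prime order suffice in {\rm(vi)}. If each $E_H$ has only finitely many central idempotents and the conditions fail, then there is no equivalence at all between the two sides of~\eqref{eq:Br}.
\end{ThmIntro}

Here $c_w$ denotes conjugation. Taking $s=|W_H|^{-1}$ recovers the theorem of \cite{BDM24}. For every $G$ and every prime $p$, there are also Green functors of characteristic $p$ which satisfy (v) and for which no factor of \eqref{eq:Br} vanishes (Example~\ref{Exa:modular}).

When the conditions fail, the splitting survives in a coarser form. Let \emph{linkage} be the equivalence relation on the subgroups of $G$ generated by conjugacy and by the elementary abelian sections $(H,K)$ with $\ov R(H,K)\neq0$. For a conjugation-closed set $\mathcal C$ of subgroups, let $R\MMack_{\mathcal C}$ be the full subcategory of modules $M$ such that $\ov M(H)=0$ for all $H\notin\mathcal C$.

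\begin{ThmIntro}\label{Thm:linkage}
For any Green functor $R$ for $G$, the direct sum is an equivalence
\[
\prod_{\text{linkage classes }\mathcal C}R\MMack_{\mathcal C}\overset{\sim}{\longrightarrow}R\MMack ,
\]
and linkage refines every partition into conjugation-closed sets with this property. If a linkage class $\mathcal C$ is a single conjugacy class $\Cl(H)$, then $\Br_H$ restricts to an equivalence $R\MMack_{\mathcal C}\simeq E_H\MMod$. If $R$ is commutative, sections of prime order suffice to define linkage.
\end{ThmIntro}

\begin{center} $***$ \end{center}

The factors in Theorem~\ref{Thm:linkage} may split further, as group algebras split into blocks. By a \emph{splitting} of an additive category we mean an ordered pair of full replete subcategories, with no nonzero maps between them in either direction, such that every object is the sum of an object of each. The splittings of $R\MMack$ correspond to the idempotents of its centre $Z(R\MMack)$, the ring of natural endomorphisms of the identity functor. Our main theorem describes this ring.

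Each $\xi\in Z(R\MMack)$ acts on the Brauer quotients at $H$ through a unique element $\xi_H\in Z(E_H)$. Consider any family $z=(z_H)_{H\leq G}$ of elements $z_H=\sum_{w\in W_H}z_H(w)\,w$ of $Z(E_H)$. Call it \emph{invariant} if $z_{{}^gH}({}^gw)=c_g(z_H(w))$ for all $g$, $H$ and~$w$. Viewing elements of Weyl groups as subsets of $G$, define for every section $(H,K)$ and every $v\in W_K$
\begin{equation}\label{eq:delta}
\delta_{H,K}(v):=\rho\big(z_K(v)\big)-q\Big(\sum_{w\in W_H,\ w\subseteq v}z_H(w)\Big)\ \in\ \ov R(H,K).
\end{equation}
(The sum is fixed by $K$ because $z_H$ is central.) Let $\widetilde Z(R)$ be the set of invariant families such that $\delta_{H,K}=0$ for all elementary abelian sections.

\begin{ThmIntro}\label{Thm:centre}
Let $R$ be any Green functor for $G$. Then $\widetilde Z(R)$ is a subring of $\prod_HZ(E_H)$, and $\xi\mapsto(\xi_H)_H$ is a ring homomorphism
\[
\theta\colon Z(R\MMack)\longrightarrow\widetilde Z(R)
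\]
with the following properties.
\begin{enumerate}[\rm(a)]
\item $(\ker\theta)^\ell=0$, where $\ell$ is the number of conjugacy classes of subgroups of~$G$.
\item There is a power $N$ of $|G|$, depending only on $G$, such that $z^N$ lies in the image of $\theta$ for every $z\in\widetilde Z(R)$.
\item $\theta$ induces a bijection between the splittings of $R\MMack$ and the idempotents of $\widetilde Z(R)$.
\item If $R$ is commutative, an invariant family of central idempotents belongs to $\widetilde Z(R)$ as soon as the elements $\delta_{H,K}(v)$ are nilpotent for all sections of prime order.
\end{enumerate}
\end{ThmIntro}

One might hope to rebuild the whole category $R\MMack$, or at least its centre, from the Brauer quotients and the maps \eqref{eq:gluing}. This is impossible already for $G=C_p$ (Example~\ref{Exa:no-reconstruction}). The power in (b) is needed, although we do not try to minimize it, and no rank of elementary abelian sections can be omitted (Examples~\ref{Exa:power} and~\ref{Exa:rank}).

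\begin{center} $***$ \end{center}

Our application concerns the triangulated category $\Cell\subseteq\KK^G$ of $G$-cell algebras and its localizations $\Cell_Q$ at subrings $Q\subseteq\bbQ$. It was split rationally in \cite{BDM24}. Meyer and Nadareishvili \cite{MN24} identified $\Cell$ with the equivariant bootstrap class and classified its objects after inverting only~$|G|$. We allow any~$Q$. In a splitting of a triangulated category, both subcategories are required to be triangulated.

\begin{ThmIntro}\label{Thm:KK}
Let $Q$ be any subring of $\bbQ$. The splittings of $\Cell_Q$ are in bijection with the invariant families of central idempotents
\[
b_C\in Q[\zeta_{|C|}]\rtimes W_C\qquad(C\leq G\text{ cyclic})
\]
such that, for all cyclic subgroups $C<C'$ of prime index $p$ and all $v\in W_{C'}$,
\[
\rho\big(b_{C'}(v)\big)=\sum_{w\in W_C,\ w\subseteq v}b_C(w)\qquad\text{in }Q[\zeta_{|C|}]/p .
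\]
\end{ThmIntro}

Here $Q[\zeta_{|C|}]$ is the Brauer quotient of the representation ring, the root of unity $\zeta_{|C|}$ is the class of a faithful linear character of $C$, and $\rho$ restricts characters. For $Q=\bbZ$ we find that the equivariant bootstrap class of every finite group is indecomposable (Corollary~\ref{Cor:indecomposable}).

\begin{Rem}
Several of our tools have classical sources. Theorem~\ref{Thm:centre} is modelled on Quillen's F-isomorphism theorem \cite{Quillen71}; see \cite{MNN19} for integral statements of this shape in equivariant homotopy theory. The filtration of Lemma~\ref{Lem:filtration} is the standard way to study Th\'evenaz's Brauer morphism \cite{Thevenaz88}. Proposition~\ref{Prop:nilpotence} is proved by the method of Quillen--Venkov \cite{QV72} and Chouinard \cite{Chouinard76}. Its case $x=1$, which is the equivalence of (v) and (vi), is essentially due to Aljadeff--Ginosar \cite{AG96}, and the reduction to prime order in that case to Aljadeff \cite{Aljadeff94}. Elementary abelian sections also control the geometry of permutation modules, by work of Balmer--Gallauer \cite{BG25}. The centre of $R\MMack$ is studied from another angle in \cite[Ch.\,12]{Bouc97}.
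\end{Rem}

\begin{Cont*}
Section~\ref{sec:skew} treats a single group acting on a ring, and Section~\ref{sec:Mackey} collects what we need on Mackey modules. Theorem~\ref{Thm:centre} is proved in Section~\ref{sec:centre}, Theorems~\ref{Thm:criterion} and~\ref{Thm:linkage} in Section~\ref{sec:splitting}, and Theorem~\ref{Thm:KK} in Section~\ref{sec:KK}.
\end{Cont*}

\section{Traces and skew group rings}
\label{sec:skew}

In this section $W$ is a finite group and $S$ is a \emph{$W$-ring}, that is, a ring on which $W$ acts by ring automorphisms~$c_w$. The skew group ring $S\rtimes W=\bigoplus_wSw$ has product $(sw)(s'w')=s\,c_w(s')\,ww'$. An element $z=\sum_wz(w)\,w$ is central if and only if
\begin{equation}\label{eq:central}
c_u(z(w))=z(uwu^{-1})\quad\text{and}\quad s\,z(w)=z(w)\,c_w(s)\qquad(u,w\in W,\ s\in S).
\end{equation}
We abbreviate $\tr_1^W$ to $\tr_W$. For a $W$-module $V$, the trace induces a map $V_W\to V^W$ from coinvariants to invariants. Its kernel and cokernel are the Tate cohomology groups $\Tate^{-1}(W,V)$ and $\Tate^0(W,V)$, which are killed by~$|W|$. If an endomorphism of $V$ is the trace of an additive endomorphism, then it factors through $\bbZ W\otimes V$ and so induces zero on Tate cohomology.

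\begin{Lem}\label{Lem:trace-one}
If $1\in\tr_W(S)$, then $\Tate^*(W,V)=0$ for every $S\rtimes W$-module~$V$. Conversely, if $\Tate^{-1}(W,V)=0$ for every such $V$, then $1\in\tr_W(S)$.
\end{Lem}

\begin{proof}
If $1=\tr_W(s)$, the identity of $V$ is the trace of multiplication by~$s$. For the converse, let $V$ be the cokernel of the embedding of $S\rtimes W$-modules $S\to\bbZ W\otimes S$, $s\mapsto\sum_ww\otimes s$. Then $\Tate^0(W,S)\cong\Tate^{-1}(W,V)=0$.
\end{proof}

\begin{Prop}\label{Prop:nilpotence}
There is an integer $n(W)\geq1$, independent of $S$, with the following property. If $x\in S^W$ vanishes in $S[P]$ for every nontrivial elementary abelian $P\leq W$, then $x^{n(W)}\in\tr_W(S)$.
\end{Prop}

\begin{proof}
We use induction on $|W|$, the trivial group being clear. Since $\tr_U(S)$ is an ideal of $S^U$, induction gives a power $y$ of $x$, with exponent depending only on $W$, which lies in $\tr_U(S)$ for every proper subgroup~$U$.

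Suppose that $W$ is elementary abelian or is not of prime power order. Then $y$ vanishes in $S[W]$; in the second case $S[W]=0$, because the indices of the Sylow subgroups have no common factor. So $y=\sum_{U\lneq W}\tr_U^W(s_U)$ with $s_U\in S^U$, and $y^2=\sum_U\tr_U^W(ys_U)\in\tr_W(S)$.

Now let $W$ be a $p$-group which is not elementary abelian. For a maximal subgroup $U$, choose a generator $g$ of $W/U$ and let $\gamma_U\in\mathrm H^2(W,\bbZ)$ be the class of
\[
0\to\bbZ\to\bbZ[W/U]\xrightarrow{g-1}\bbZ[W/U]\to\bbZ\to0 .
\]
It is the integral Bockstein of a homomorphism $W\to\bbF_p$ with kernel~$U$. By Serre's theorem \cite{Serre65}, some nonempty product $\gamma_{U_1}\cdots\gamma_{U_k}$ vanishes in mod $p$ cohomology, hence is divisible by~$p$. As $p\gamma_U=0$, after repeating one factor we may assume that the product is zero.

Tensor the displayed sequence with $S$, and cut it into two short exact sequences with connecting maps $\partial_1$ and $\partial_2$, so that $\partial_1\partial_2$ is multiplication by $\pm\gamma_U$ on $\Tate^*(W,S)$. Right multiplication by $y$ acts on both sequences. It is zero on $\Tate^*(W,\bbZ[W/U]\otimes S)\cong\Tate^*(U,S)$, because $y\in\tr_U(S)$. For $a\in\Tate^*(W,S)$, exactness therefore gives $ay=\partial_1(a')$ and $a'y=\partial_2(a'')$ for some $a'$ and $a''$, whence $ay^2=\pm\gamma_Ua''$. Applying this to $U_1,\dots,U_k$ in turn, we find that $y^{2k}$ annihilates $\Tate^*(W,S)$. In particular it annihilates the class of $1$, so $y^{2k}\in\tr_W(S)$.
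\end{proof}

\begin{Lem}\label{Lem:commutative}
Let $S$ be commutative, let $P\leq W$ be a $p$-group and let $C\leq P$ have order~$p$. If $x\in S^P$ is nilpotent in $S[C]$, then it is nilpotent in $S[P]$.
\end{Lem}

\begin{proof}
The map $\nu\colon S\to S[P]$, $s\mapsto\prod_{g\in P}c_g(s)$, is additive. Indeed, the terms in the expansion of $\nu(s+s')$ are indexed by the subsets of $P$, and the orbit of a proper nonempty subset contributes a trace from a proper subgroup. If $x^n=\tr_C(s)$, then in $S[P]$ we have $x^{n|P|}=\nu(x^n)=p\,\nu(s)$. This is zero, since $p=\tr_U^P(1)$ for a maximal subgroup~$U$.
\end{proof}

For a finite $W$-set $Y$, the matrix ring $\Mat_Y(S)$ is a $W$-ring with $(c_wA)(x,y)=c_w(A(w^{-1}x,w^{-1}y))$. For $P\leq W$, keeping only the entries indexed by $Y^P\times Y^P$ gives a ring isomorphism
\begin{equation}\label{eq:matrix-Brauer}
\Mat_Y(S)[P]\cong\Mat_{Y^P}(S[P]).
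\end{equation}
It is bijective because an invariant matrix supported on a nontrivial $P$-orbit of $Y\times Y$ is a trace from a proper subgroup. It is multiplicative because, for $x,y\in Y^P$, each nontrivial orbit of indices $u$ contributes such a trace to $\sum_uA(x,u)B(u,y)$.

\begin{Def}
An invariant element $t$ of a $W$-ring $A$ is \emph{balanced} if left and right multiplication by $t$ agree on $A^W$ and also agree on~$A_W$. Powers of a balanced element are balanced.
\end{Def}

\begin{Lem}\label{Lem:D}
The formula $D(z)(x,y)=\sum_{w\in W,\ wx=y}z(w)$ defines a ring homomorphism $D\colon Z(S\rtimes W)\to\Mat_Y(S)^W$ whose values are balanced. It is injective if $Y$ contains a free orbit.
\end{Lem}

\begin{proof}
By \eqref{eq:central} we have $z(w)z'(w')=z'(w')c_{w'}(z(w))$, so $D(z)D(z')=D(z'z)=D(zz')$. If $x$ has trivial stabilizer, then $D(z)(x,wx)=z(w)$, which gives injectivity.

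Write $D(z)=\sum_wD_w$, where $D_w$ has entry $z(w)$ at each place $(x,wx)$ and zero elsewhere. By \eqref{eq:central}, $c_u(D_w)=D_{uwu^{-1}}$, so $D(z)$ is invariant. For every matrix~$A$,
\[
(AD_w)(x,y)=A(x,w^{-1}y)\,z(w)=z(w)\,c_w\big(A(x,w^{-1}y)\big)=(D_w\,c_w(A))(x,y).
\]
Thus $AD_w=D_w\,c_w(A)=c_w(D_wA)$. The first equality shows that $D(z)$ commutes with invariant matrices. The second shows that $AD(z)$ and $D(z)A$ agree in the coinvariants.
\end{proof}

\section{Mackey modules and their Brauer quotients}
\label{sec:Mackey}

Our conventions are those of \cite{Bouc97} and \cite{BDM24}. We evaluate a Mackey functor $M$ both on finite $G$-sets and on subgroups, with $M(H)=M(G/H)$, and we write $f^*$ and $f_*$ for the maps induced by a $G$-map~$f$. If $R$ is a Green functor and $M$ a left Mackey $R$-module, then $R(X)$ is a ring acting on $M(X)$; the maps $f^*$ respect products, and the maps $f_*$ satisfy the Frobenius relations. The \emph{Brauer quotient} is
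\[
\ov M(H)=M(H)\Big/\sum_{L\lneq H}\ind_L^HM(L),
\]
and $\Br_H(M)$ is this group with its natural $E_H$-action. If $M\neq0$, then $\ov M(H)\neq0$ for a minimal $H$ with $M(H)\neq0$. So $\Br$ detects zero objects.

\begin{Not}
For $x\in X^H$, let $\ev_x\colon G/H\to X$ be the map $gH\mapsto gx$. For $m\in M(X)$, define
\[
\br_H(m)\colon X^H\to\ov M(H),\qquad x\mapsto\ov{\ev_x^*(m)} .
\]
When $X$ is a point, $\br_H(m)$ is just the class of $\res^G_H(m)$.
\end{Not}

These functions satisfy $\br_{{}^gH}(m)(gx)=c_g(\br_H(m)(x))$ and $\br_H(rm)=\br_H(r)\br_H(m)$. For $f\colon X\to Y$ we have
\begin{equation}\label{eq:marks}
\br_H(f^*m)(x)=\br_H(m)(f(x)),\qquad
\br_H(f_*m)(y)=\sum_{x\in X^H,\ f(x)=y}\br_H(m)(x).
\end{equation}
The last formula follows by base change along $\ev_y$, since the nontrivial $H$-orbits of $f^{-1}(y)$ contribute elements induced from proper subgroups.

Let $M_X=M(-\times X)$. Then $m\mapsto\br_H(m)(eH,-)$ induces a $W_H$-equivariant isomorphism
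\begin{equation}\label{eq:Dress}
\ov{M_X}(H)\cong\map(X^H,\ov M(H)).
\end{equation}
Indeed, decompose $G/H\times X$ into orbits. This shows that the map on $M_X(H)$ is onto, and that its kernel is spanned by the push-forwards along the maps $G/L\to G/H\times X$, $gL\mapsto(gH,gx)$, with $L\lneq H$ and $x\in X^L$. These maps factor through $G/L\times X$. Conversely, elements induced from $M_X(L)$ are killed by~\eqref{eq:marks}.

For a section $(H,K)$ and $m\in M(L)$ with $L\leq K$, the Mackey formula shows that the class of $\res^K_H\ind_L^K(m)$ in $\ov M(H)$ is zero if $H\not\leq L$, and is a trace from $L/H$ otherwise. So the map $\rho$ of \eqref{eq:gluing} is well defined for every Green functor $R$, and
\begin{equation}\label{eq:compatible}
\rho(\br_K(a))=q(\br_H(a))\qquad(a\in R(G)).
\end{equation}

\begin{Rec}\label{Rec:adjoint}
Let $V$ be an $E_H$-module. Then $X\mapsto\map(X^H,V)$ is a Mackey $R$-module: $f^*$ is precomposition, $f_*$ sums over fibres, and $r\in R(X)$ acts by pointwise multiplication with $\br_H(r)$. The group $W_H$ acts on this Mackey module by automorphisms, so we may put
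\[
\Phi_H(V)(X)=\map(X^H,V)^{W_H},\qquad\Delta_H(V)(X)=\map(X^H,V)_{W_H}.
\]
The functor $\Phi_H$ is right adjoint to $\Br_H$, with unit $m\mapsto\br_H(m)$ and invertible counit; see \cite[Lemma~11.6.1]{Bouc97} and \cite[\S4]{BDM24}. In particular $\Phi_H$ is fully faithful. Thus $\Br$ has a right adjoint, with unit $\eta_M\colon M\to\prod_{\Cl(H)}\Phi_H\Br_H(M)$.

The group $\Delta_H(V)(X)$ is spanned by the images of the maps $(\ev_x)_*$ for $x\in X^H$. Hence the Brauer quotients of $\Delta_H(V)$ vanish outside $\Cl(H)$.
\end{Rec}

\begin{Rec}\label{Rec:algebra}
Let $\Omega=\coprod_{H\leq G}G/H$. The Mackey functor $T:=R_{\Omega\times\Omega}$ is a Green functor under the matrix product
\[
a\circ b=(p_{13})_*(p_{12}^*a\cdot p_{23}^*b),
\]
where the $p_{ij}\colon X\times\Omega^3\to X\times\Omega^2$ are the projections. Put $\Lambda:=T(G)=R(\Omega^2)$. Evaluation at $\Omega$ is represented by the projective generator $R_\Omega$ and gives an equivalence $R\MMack\simeq\Lambda\MMod$, where $a\circ m=(p_1)_*(a\cdot p_2^*m)$; see \cite[Ch.\,3--4]{Bouc97}. In particular $Z(R\MMack)\cong Z(\Lambda)$.
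\end{Rec}

By \eqref{eq:marks}, \eqref{eq:Dress} and \eqref{eq:matrix-Brauer}, there are ring isomorphisms
\begin{equation}\label{eq:T-bar}
\ov T(H)\cong\Mat_{\Omega^H}(\ov R(H)),\qquad\ov T(H,K)\cong\Mat_{\Omega^K}(\ov R(H,K)),
\end{equation}
compatible with conjugation. Under them, the maps $q$ and $\rho$ for $T$ are those for $R$, applied to each entry indexed by $\Omega^K\times\Omega^K$.

Fix representatives $H_1,\dots,H_\ell$ of the conjugacy classes of subgroups, listed by nondecreasing order, and write $W_i=W_{H_i}$. For a Mackey functor $M$, consider the \emph{Brauer morphism}
\[
\beta_M=(\br_{H_i})_i\colon M(G)\to\prod_i\ov M(H_i)^{W_i}
\]
and the subgroups $F_i=\sum_{j\leq i}\ind_{H_j}^GM(H_j)$. Thus $F_0=0$ and $F_\ell=M(G)$.

\begin{Lem}\label{Lem:filtration}
Induction gives surjections $\iota_i\colon\ov M(H_i)_{W_i}\to F_i/F_{i-1}$. The map $\br_{H_i}$ kills $F_{i-1}$, and $\br_{H_i}\circ\,\iota_i=\tr_{W_i}$. Moreover:
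\begin{enumerate}[\rm(a)]
\item $|G|^\ell\cdot\ker\beta_M=0$.
\item If $\Tate^*(W_i,\ov M(H_i))=0$ for all $i$, then $\beta_M$ is bijective.
\item If $M$ is a Green functor, then the $F_i$ are ideals, $\iota_i$ is a map of $M(G)$-bimodules (with $M(G)$ acting on the source through $\br_{H_i}$), and $(\ker\beta_M)^\ell=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
Induction to $G$ is invariant under conjugation, and each proper subgroup of $H_i$ is conjugate to some $H_j$ with $j<i$. This gives $\iota_i$. The two claims on $\br_{H_i}$ are cases of \eqref{eq:marks}.

If $m\in F_i\cap\ker\beta_M$, its class modulo $F_{i-1}$ therefore lies in the image of $\Tate^{-1}(W_i,\ov M(H_i))$ under~$\iota_i$. This proves (a) and the injectivity in (b). For surjectivity, adding an element of $F_i$ changes the $i$-th component of $\beta_M$ by an arbitrary trace and leaves the later components unchanged. So the components can be prescribed in the order $i=\ell,\dots,1$. In (c), the first two claims are the Frobenius relations, and they imply $(\ker\beta_M)F_i\subseteq F_{i-1}$.
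\end{proof}

\section{Comparing the centres}
\label{sec:centre}

We first prove a lifting result for an arbitrary Green functor, and then apply it to the matrix functor of Recollection~\ref{Rec:algebra}.

\begin{Lem}\label{Lem:binomial}
Let $u,v$ be commuting elements of a ring with $(u-v)^n=0$ and $|G|^n(u-v)=0$. Then $u^k=v^k$ for $k=|G|^{2n}$.
\end{Lem}

\begin{proof}
We have $u^k-v^k=\sum_{0<i<n}\binom ki(u-v)^iv^{k-i}$. Each coefficient is divisible by $|G|^n$, because $k$ divides $i\binom ki$ and no $n$-th power of a prime divides~$i$.
\end{proof}

\begin{Prop}\label{Prop:lifting}
There is a power $N$ of $|G|$, depending only on $G$, with the following property. Let $T$ be any Green functor for $G$, and let $t_H\in\ov T(H)^{W_H}$, for $H\leq G$, be balanced elements with $t_{{}^gH}=c_g(t_H)$. Suppose that $\rho(t_K)=q(t_H)$ for every elementary abelian section $(H,K)$. Then there is a central element $a\in T(G)$ with $\br_H(a)=t_H^N$ for all~$H$.
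\end{Prop}

\begin{proof}
Let $n$ be the largest of the integers $n(W_i)$ of Proposition~\ref{Prop:nilpotence}, and put $k=|G|^{2n}$.

\emph{Step 1: lifting.} We go through $i=\ell,\dots,1$. Suppose we have $a\in T(G)$ and $m\geq1$ such that $\br_{H_j}(a)=t_{H_j}^m$ for all $j>i$; at the start, take $a=0$ and $m=1$. Put $H=H_i$. We claim that
\begin{equation}\label{eq:key}
d:=t_H^m-\br_H(a)\quad\text{is nilpotent in the ring}\quad\Tate^0(W_H,\ov T(H)),
\end{equation}
and in fact that $d^n=0$ there. For every section $(H,K)$, the group $K$ is conjugate to some $H_j$ with $j>i$, so $\br_K(a)=t_K^m$. If the section is elementary abelian, the hypothesis and \eqref{eq:compatible} give $q(d)=\rho(t_K^m-\br_K(a))=0$. The claim now follows from Proposition~\ref{Prop:nilpotence}.

The elements $t_H^m$ and $\br_H(a)$ commute because $t_H$ is balanced, and $|G|$ kills Tate cohomology. By Lemma~\ref{Lem:binomial}, we can write $t_H^{mk}-\br_H(a^k)=\tr_{W_H}(\ov s)$ for some $s\in T(H)$. By Lemma~\ref{Lem:filtration}, the element $a'=a^k+\ind_H^G(s)$ satisfies $\br_{H_j}(a')=t_{H_j}^{mk}$ for all $j\geq i$. After $\ell$ steps we obtain $a\in T(G)$ with $\br_H(a)=t_H^m$ for all $H$, where $m=k^\ell$.

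\emph{Step 2: making the lift central.} Let $\lambda$ and $\mu$ be left and right multiplication by this $a$; they are commuting additive endomorphisms of $T(G)$. Left and right multiplication by $t_H^m$ agree on $\ov T(H)_{W_H}$, so Lemma~\ref{Lem:filtration}(c) gives $(\lambda-\mu)(F_i)\subseteq F_{i-1}$. Hence $(\lambda-\mu)^\ell=0$. They also agree on $\ov T(H)^{W_H}$, so $\lambda-\mu$ takes values in $\ker\beta_T$. Hence $|G|^\ell(\lambda-\mu)=0$ by Lemma~\ref{Lem:filtration}(a).

By Lemma~\ref{Lem:binomial}, $\lambda^{k'}=\mu^{k'}$ for $k'=|G|^{2\ell}$. This says that $a^{k'}$ is central, so $N=k^\ell k'$ works.
\end{proof}

From now on, $T$ is again the matrix functor of~$R$. Lemma~\ref{Lem:D} and \eqref{eq:T-bar} give ring homomorphisms $D\colon Z(E_H)\to\ov T(H)^{W_H}$ which commute with conjugation. They are injective, since $\Omega^H$ contains the free orbit $(G/H)^H=W_H$. In particular, a family $(z_H)$ is invariant if and only if $(D(z_H))$ is.

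\begin{Lem}\label{Lem:dictionary}
Let $(H,K)$ be a section, $z_H\in Z(E_H)$ and $z_K\in Z(E_K)$. For $x,y\in\Omega^K$, the $(x,y)$-entry of $\rho(D(z_K))-q(D(z_H))$ is
\[
\sum_{v\in W_K,\ vx=y}\delta_{H,K}(v).
\]
Consequently, $\rho(D(z_K))=q(D(z_H))$ if and only if $\delta_{H,K}=0$.
\end{Lem}

\begin{proof}
The group $K/H$ acts by conjugation on the set of $w\in W_H$ with $wx=y$. Those $w$ which are not contained in $N_G(K)$ form a stable subset. It has no fixed points, since an element centralizing $K/H$ normalizes~$K$. By \eqref{eq:central}, the sum of the $z_H(w)$ over each of its orbits is a trace from a proper subgroup of $K/H$, and so is killed by~$q$. Each remaining $w$ is contained in a unique $v\in W_K$, and $wx=vx$ whenever $w\subseteq v$. This proves the formula. For the last claim, take $x=eK$ and $y=v$ in $(G/K)^K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:centre}]
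By Lemma~\ref{Lem:dictionary}, $\widetilde Z(R)$ is defined by equalities between ring homomorphisms, so it is a subring.

Let $\xi\in Z(R\MMack)$. Since $\Phi_H$ is fully faithful, there is a unique $\xi_H\in Z(E_H\MMod)=Z(E_H)$ such that $\xi$ acts on every $\Phi_H(V)$ by pointwise multiplication with~$\xi_H$. The map $\xi\mapsto\xi_H$ is a ring homomorphism. By naturality along the unit $M\to\Phi_H\Br_H(M)$, the element $\xi$ acts on every $\ov M(H)$ as~$\xi_H$.

Let $a\in Z(\Lambda)$ correspond to $\xi$. For $f\in\Phi_H(V)(\Omega)$ and $x\in\Omega^H$ we get
\[
\sum_{y\in\Omega^H}\br_H(a)(x,y)\,f(y)=(a\circ f)(x)=\xi_H\cdot f(x)=\sum_{w\in W_H}\xi_H(w)\,f(wx).
\]
Take for $V$ the free $\ov R(H)$-module on $\Omega^H$ with the diagonal $W_H$-action, and for $f$ the inclusion of the basis. We obtain
\begin{equation}\label{eq:a-and-xi}
\br_H(a)=D(\xi_H).
\end{equation}
By \eqref{eq:compatible} for $T$ and Lemma~\ref{Lem:dictionary}, it follows that $(\xi_H)_H\in\widetilde Z(R)$.

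(a) By \eqref{eq:a-and-xi}, $\ker\theta$ embeds in $\ker\beta_T$. Apply Lemma~\ref{Lem:filtration}(c).

(b) Let $z\in\widetilde Z(R)$. By Lemmas~\ref{Lem:D} and~\ref{Lem:dictionary}, the elements $t_H=D(z_H)$ satisfy the hypotheses of Proposition~\ref{Prop:lifting}. So some $a\in Z(\Lambda)$ has $\br_H(a)=D(z_H^N)$ for all~$H$. By \eqref{eq:a-and-xi} and the injectivity of $D$, the corresponding $\xi$ has $\theta(\xi)=z^N$.

(c) By (b), every idempotent of $\widetilde Z(R)$ lies in the image of~$\theta$. By (a), it lifts to a unique idempotent of the commutative ring $Z(R\MMack)$.

(d) Let $z$ be such a family, and run the proof of Proposition~\ref{Prop:lifting} with the idempotents $t_H=D(z_H)$. The hypothesis on sections was used there only to establish \eqref{eq:key}, which we now check differently. Let $P\leq W_H$ be nontrivial and elementary abelian, and choose $K/H\leq P$ of prime order. For this section we have $q(d)=q(t_H)-\rho(t_K)$, whose entries are nilpotent by Lemma~\ref{Lem:dictionary}. By Lemma~\ref{Lem:commutative}, the entries $d(x,y)$ with $x,y\in(\Omega^H)^P$ are nilpotent in $\ov R(H)[P]$. A matrix with nilpotent entries over a commutative ring is nilpotent, so $d$ is nilpotent in $\ov T(H)[P]$ by \eqref{eq:matrix-Brauer}. Proposition~\ref{Prop:nilpotence}, applied to a power of $d$, gives~\eqref{eq:key}.

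The rest of the proof goes through, with possibly larger exponents. As in (b), a power of $z$ lies in the image of~$\theta$. Since $z$ is idempotent, $z\in\widetilde Z(R)$.
\end{proof}

\section{Splitting the category of Mackey modules}
\label{sec:splitting}

\begin{proof}[Proof of Theorem~\ref{Thm:linkage}]
For a conjugation-closed set $\mathcal C$ of subgroups, let $1_{\mathcal C}$ be the family with $z_H=1$ for $H\in\mathcal C$ and $z_H=0$ otherwise. For this family, $\delta_{H,K}=0$ unless exactly one of $H$ and $K$ lies in~$\mathcal C$. In that case $\delta_{H,K}$ takes the value $\pm1$ at the identity. Thus $1_{\mathcal C}\in\widetilde Z(R)$ if and only if $\mathcal C$ is a union of linkage classes. If $R$ is commutative, Theorem~\ref{Thm:centre}(d) shows that it suffices to test sections of prime order, which proves the last assertion.

By Theorem~\ref{Thm:centre}(c), for each linkage class $\mathcal C$ the family $1_{\mathcal C}$ lifts to a unique idempotent $e_{\mathcal C}\in Z(R\MMack)$. By uniqueness, these idempotents are orthogonal with sum~$1$. Since $\Br$ detects zero objects, $(1-e_{\mathcal C})M=0$ if and only if $M\in R\MMack_{\mathcal C}$. This gives the decomposition.

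Suppose another partition gives such a decomposition. The projection onto the factor of a part $\mathcal D$ is an idempotent of the centre. It acts as $1$ on Brauer quotients at subgroups in $\mathcal D$ and as $0$ on the others. So $1_{\mathcal D}\in\widetilde Z(R)$, and $\mathcal D$ is a union of linkage classes.

Finally, let $\mathcal C=\Cl(H)$ be a linkage class. Then $\ov R(H,K)=0$ for all elementary abelian sections $(H,K)$, so $1\in\tr_{W_H}(\ov R(H))$ by Proposition~\ref{Prop:nilpotence}. The idempotent $e_{\mathcal C}$ acts as the identity on each $\Phi_H(V)$, so the adjunction $\Br_H\dashv\Phi_H$ restricts to $R\MMack_{\mathcal C}$. Its counit is invertible. For $M\in R\MMack_{\mathcal C}$, the unit at a $G$-set $X$ is identified by \eqref{eq:Dress} with~$\beta_{M_X}$. The Brauer quotients of $M_X$ vanish outside $\mathcal C$, and the one at $H$ is an $E_H$-module. So the unit is invertible by Lemmas~\ref{Lem:trace-one} and~\ref{Lem:filtration}(b).
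\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:criterion}]
Clearly (i) implies (ii), (iii) and (iv). Theorem~\ref{Thm:linkage} shows that (vi) implies (i). Also (v) implies (vi), since $\tr_W(S)\subseteq\tr_P(S)$ for $P\leq W$. An exact functor which detects zero objects is faithful, so (iv) implies (iii).

(iii)$\Rightarrow$(v). If $\Br$ is faithful, every unit $\eta_M$ is a monomorphism, so every $\beta_M$ is injective. Take $M=\Delta_H(V)$ for an $E_H$-module~$V$. Then $M(G)=V_{W_H}$, and $M(H)\cong V$ by $f\mapsto\sum_ww^{-1}f(w)$. Under these identifications, $\res^G_H$ is the trace. The Brauer quotients of $M$ vanish outside $\Cl(H)$, so $\Tate^{-1}(W_H,V)\subseteq\ker\beta_M=0$. Now apply Lemma~\ref{Lem:trace-one}.

(ii)$\Rightarrow$(vi). Let $(H,K)$ be a section. If $\Br$ is full, some endomorphism $f$ of the module $R$ induces the identity on $\ov R(H)$ and zero on $\ov R(K)$. Then $a=f(1)\in R(G)$ has $\br_H(a)=1$ and $\br_K(a)=0$. By \eqref{eq:compatible}, $1=0$ in $\ov R(H,K)$.

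The statement on commutative $R$ is Lemma~\ref{Lem:commutative} with $x=1$. For the last one, suppose that the two sides of \eqref{eq:Br} are equivalent. Their centres $Z(R\MMack)$ and $\prod_{\Cl(H)}Z(E_H)$ then have the same finite number of idempotents. The map $\xi\mapsto(\xi_H)_{\Cl(H)}$ is injective on idempotents, hence bijective on them. So every $1_{\Cl(H)}$ lies in $\widetilde Z(R)$, which is~(vi).
\end{proof}

\begin{Exa}\label{Exa:modular}
For each class $\Cl(H)$, choose a $W_H$-ring $S_H$ with $1\in\tr_{W_H}(S_H)$. Put $R(X)=\prod_{\Cl(H)}\map(X^H,S_H)^{W_H}$, with the pointwise product. By Lemma~\ref{Lem:trace-one} we may replace invariants by coinvariants, so the factor indexed by $H$ has no Brauer quotients outside $\Cl(H)$. Hence $\ov R(H)=S_H$, and $\Br$ is an equivalence. For instance, each $S_H$ can be a field of characteristic $p$ with a faithful action of $W_H$, where $p$ is any prime.
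\end{Exa}

\begin{Exa}
Let $B$ be the Burnside Green functor, $Q\subseteq\bbQ$ a subring and $R=Q\otimes B$. Then $\ov R(H)=Q$, and $\ov R(H,K)=Q/p$ if $|K/H|=p$. So the linkage classes correspond to the conjugacy classes of subgroups having no quotient of prime order $p\notin Q^\times$. In this case Theorem~\ref{Thm:linkage} gives the classical splitting by Dress's idempotents \cite{Dress69}.
\end{Exa}

The next three examples show the limits of any improvement.

\begin{Exa}\label{Exa:no-reconstruction}
Let $G=C_p$, let $R=\bbF_p\otimes B$, and let $R'$ be the fixed point Green functor of the trivial $G$-ring~$\bbF_p$. The canonical morphism $R\to R'$ is an isomorphism on all the rings in \eqref{eq:gluing}, each of which is~$\bbF_p$. The projective generators $R$ and $R_{G/1}$ have endomorphism rings $R(G)$ and $\bbF_pG$, and the maps between them form a line in each direction. The two rings act on these lines through restriction and through the augmentation~$\varepsilon$. Hence
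\[
Z(R\MMack)=\{(a,z)\in R(G)\times\bbF_pG\mid\res^G_1(a)=\varepsilon(z)\},
\]
and likewise for~$R'$. The two centres have dimensions $p+1$ and~$p$. So the data \eqref{eq:gluing} determine neither the category nor its centre, and $\theta$ need not be injective.
\end{Exa}

\begin{Exa}\label{Exa:power}
For $G=C_4$ and $R=B$, the family $(z_1,z_{C_2},z_{C_4})=(2,0,0)$ lies in $\widetilde Z(R)$. A preimage under $\theta$, applied to $1\in B(G)$, would give a virtual $G$-set with these marks. It would be a multiple of the free orbit, whose first mark is~$4$. So $\theta$ need not be surjective.
\end{Exa}

\begin{Exa}\label{Exa:rank}
Let $G=\langle g_1,\dots,g_n\rangle$ be an elementary abelian $p$-group of rank~$n$. Choose a field $k$ of characteristic $p$ with elements $1,\lambda_1,\dots,\lambda_{n-1}$ linearly independent over~$\bbF_p$. Let $G$ act on $V=k[t_1,\dots,t_{n-1}]/(t_1^p,\dots,t_{n-1}^p)$, with $g_i$ multiplying by $1+t_i$ for $i<n$ and $g_n$ by $1+\sum_i\lambda_it_i$.

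On cotangent spaces, the algebra map $kG\to V$ has kernel spanned by $(\lambda_1,\dots,\lambda_{n-1},-1)$, which lies in no $\bbF_p$-rational hyperplane. So for each maximal subgroup $U$ the map $kU\to V$ is onto, hence bijective. Thus $V$ is free over every proper subgroup, but is too small to be projective over~$G$.

Put $S=\End_k(V)$ and $R(H)=S^H$. By Higman's criterion, $1\in\tr_H(S)$ exactly when $H\neq G$. Therefore $\Br$ is not an equivalence, although $\ov R(H,K)=0$ for every section other than $(1,G)$.
\end{Exa}

\section{Application to equivariant KK-theory}
\label{sec:KK}

Splittings of a triangulated category can be read off from a compact generator, by the following standard argument.

\begin{Lem}\label{Lem:triangulated}
Let $\mathcal T$ be a triangulated category with countable coproducts. Suppose that $\mathcal T$ is the localizing subcategory $\Loc(X)$ generated by an object $X$ such that $\mathcal T(X,-)$ preserves countable coproducts. Then the splittings of $\mathcal T$ correspond bijectively to the idempotents of $\End(X)$ which are central in the graded ring $\End_*(X)$.
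\end{Lem}

\begin{proof}
Idempotents split in $\mathcal T$, so such an idempotent amounts to a decomposition $X=X_1\oplus X_2$ with no nonzero graded maps between the summands. By the hypothesis on coproducts, there are then no nonzero maps between $\Loc(X_1)$ and $\Loc(X_2)$. Their direct sum is therefore a localizing subcategory. It contains $X$, so it is~$\mathcal T$.

Conversely, a splitting $(\mathcal T_1,\mathcal T_2)$ gives such a decomposition of~$X$. Each $\mathcal T_i$ is localizing, being the left orthogonal of the other, so it contains $\Loc(X_i)$. Equality follows because both pairs are splittings.
\end{proof}

Let $\Rep^G$ be the complex representation ring Green functor, and put $R=Q\otimes\Rep^G$. The category $\Cell$ is the localizing subcategory of $\KK^G$ generated by the function algebra $X=\mathrm C(\Omega)$. Its localization $\Cell_Q$ satisfies the hypotheses of the lemma, with $\End_*(X)=Q\otimes\KK^G_*(X,X)$; see \cite[\S2]{DellAmbrogio10}. This graded ring is $2$-periodic and vanishes in odd degrees. By \cite[Thm.\,4.9]{DellAmbrogio14}, equivariant K-theory identifies its degree zero part with $\End(R_\Omega)\cong\Lambda^{\mathrm{op}}$. By Theorem~\ref{Thm:centre}(c), the splittings of $\Cell_Q$ thus correspond to the idempotents of $\widetilde Z(R)$. It remains to eliminate the noncyclic subgroups, whose Brauer quotients need not vanish integrally.

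\begin{Rec}\label{Rec:characters}
We use the following facts from character theory.
\begin{enumerate}[\rm(a)]
\item If $H$ and $H'$ have coprime orders, then $\ov{\Rep^G}(H\times H')=\ov{\Rep^G}(H)\otimes\ov{\Rep^G}(H')$, because every subgroup of $H\times H'$ is a product. For a nontrivial cyclic $p$-group, the induced characters form the ideal generated by the cyclotomic polynomial in a faithful linear character. Hence $\ov R(C)=Q[\zeta_{|C|}]$ for every cyclic~$C$. If $C$ has prime index $p$ in a cyclic group $C'$, then $\ov R(C,C')=\ov R(C)/p$.
\item By Artin's theorem, $\bbQ\otimes\ov{\Rep^G}(H)=0$ unless $H$ is cyclic. By Brauer's theorem, $\bbZ_p\otimes\ov{\Rep^G}(H)=0$ unless $H$ is \emph{$p$-elementary}, that is, $H=C\times P$ with $C$ cyclic of order prime to $p$ and $P$ a $p$-group. See \cite[\S\S9--10]{Serre77}.
\item For a $p$-group $P$, the augmentation ideal of $\Rep^G(P)/p$ is nilpotent, since $x^{|P|}\equiv\psi^{|P|}(x)=\dim x$ modulo $p$, where $\psi$ denotes Adams operations.
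\end{enumerate}
\end{Rec}

\begin{proof}[Proof of Theorem~\ref{Thm:KK}]
The congruences in the theorem say that $\delta_{C,C'}=0$. So an idempotent of $\widetilde Z(R)$ restricts to a family as in the statement, and we must show that each such family $(b_C)$ comes from a unique central idempotent of~$\Lambda$.

\emph{Step 1: uniqueness, and reduction to $p$-adic coefficients.} The ring $\Lambda$ is a free $Q$-module of finite rank. By Lemma~\ref{Lem:filtration}(a) and Artin's theorem, an element $a$ of $\bbQ\otimes\Lambda$ or of $\bbQ_p\otimes\Lambda$ is determined by the $\br_C(a)$ with $C$ cyclic. In view of \eqref{eq:a-and-xi}, this proves uniqueness.

All the rings $\bbQ\otimes\ov R(H,K)$ vanish. So Theorem~\ref{Thm:centre} gives a central idempotent $a\in\bbQ\otimes\Lambda$ with $\br_C(a)=D(b_C)$ for all cyclic~$C$. It lies in $\Lambda$ provided that it lies in $\bbZ_p\otimes\Lambda$ for every prime $p\notin Q^\times$. Fix such a $p$, and from now on let $R=\bbZ_p\otimes\Rep^G$. By uniqueness in $\bbQ_p\otimes\Lambda$, it suffices to extend $(b_C)$ to an idempotent of $\widetilde Z(R)$.

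For a $p$-elementary subgroup $H=C\times P$, put $k_C=\ov R(C)/p$, and let $\pi_H\colon\ov R(H)\to k_C$ be induced by restriction. By Recollection~\ref{Rec:characters}, its kernel is nilpotent modulo~$p$. We will arrange that
\begin{equation}\label{eq:dagger}
\pi_H\big(b_H(v)\big)=\sum_{w\in W_C,\ w\subseteq v}b_C(w)\quad\text{in }k_C\qquad(v\in W_H).
\end{equation}
The $p$-group $H/C$ acts trivially on $\ov R(C)$. By \eqref{eq:central}, the function $b_C$ is therefore constant on its conjugation orbits in $W_C$, and nontrivial orbits contribute zero to sums in~$k_C$.

\emph{Step 2: comparison with the congruences.} Let $(H,K)$ be a section of order $p$ with $K$ $p$-elementary, so that $H$ and $K$ have the same factor~$C$. As $K$ acts trivially on $k_C$, the map $\pi_H$ induces a ring map $\pi\colon\ov R(H,K)\to k_C$, and $\pi\rho=\pi_K$. The kernel of $\pi$ consists of nilpotent elements. Indeed, if $x\in\ov R(H)^{K/H}$ and $x^n=py$, then $x^{np}=p^p\prod_{g\in K/H}c_g(y)$, which is killed by~$q$.

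Suppose that \eqref{eq:dagger} holds for $H$, and let $v\in W_K$. The elements $w\subseteq v$ of $W_C$ which do not normalize $H$ form nontrivial $K/C$-orbits. Each of the others lies in a unique $u\in W_H$ with $u\subseteq v$. Hence, for any $b_K\in Z(E_K)$,
\begin{equation}\label{eq:pi-delta}
\pi\big(\delta_{H,K}(v)\big)=\pi_K\big(b_K(v)\big)-\sum_{w\in W_C,\ w\subseteq v}b_C(w).
\end{equation}
By induction on the order, the given congruences thus imply \eqref{eq:dagger} for all cyclic~$H$.

\emph{Step 3: noncyclic subgroups.} Let $H=C\times P$ be $p$-elementary and noncyclic. Elements of $W_C$ outside $\Gamma=C_G(C)/C$ act nontrivially on the domain $Q[\zeta_{|C|}]$, so $b_C$ is supported on $\Gamma$ by \eqref{eq:central}. The centralizer of $H/C$ in $\Gamma$ is $L=C_G(H)/C$, because $P$ is characteristic in~$H$.

Discarding the coefficients outside $L$ is the classical Brauer homomorphism $Z(k_C[\Gamma])\to Z(k_C[L])$. So $\sum_{w\in L}b_C(w)\,w$ is a central idempotent of $k_C[L]$. It is fixed by $N_G(H)$, acting both on the coefficients and on~$L$. The centre of $\ov R(C)[L]$ is a finite $\bbZ_p$-algebra with reduction $Z(k_C[L])$. So this idempotent has a unique idempotent lift to that centre, and the lift is again fixed by $N_G(H)$.

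Let $b_H$ be the image of the lift under the ring map $\ov R(C)[L]\to E_H$ given by $\ov R(C)\to\ov R(C)\otimes_{\bbZ_p}\ov R(P)$ and $L\to W_H$. It commutes with $\ov R(H)$, on which $C_G(H)$ acts trivially, and it commutes with $W_H$ by invariance. Thus $b_H$ is a central idempotent. It satisfies \eqref{eq:dagger}, since $\Gamma\smallsetminus L$ is a union of nontrivial $H/C$-orbits.

\emph{Step 4: conclusion.} For all remaining subgroups $E_H=0$, and we put $b_H=0$. No choices were made, so the family $(b_H)$ is invariant. Let $(H,K)$ be a section of prime order. The ring $\ov R(H,K)$ is killed by $|K/H|$ and receives a ring map from $\ov R(K)$. So it is zero unless the section is as in Step~2. In that case the $\delta_{H,K}(v)$ are nilpotent, by \eqref{eq:dagger} and \eqref{eq:pi-delta}. By Theorem~\ref{Thm:centre}(d), $(b_H)\in\widetilde Z(R)$.
\end{proof}

\begin{Cor}\label{Cor:indecomposable}
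For every finite group $G$, the triangulated category $\Cell$ has no nontrivial splitting.
\end{Cor}

\begin{proof}
Let $(b_C)$ be as in Theorem~\ref{Thm:KK}, with $Q=\bbZ$. As in Step~3, $b_C$ lies in the group ring of $\Gamma=C_G(C)/C$ over $\bbZ[\zeta_{|C|}]$. Its coefficient at the identity is an algebraic integer, and equals its rank in the regular representation divided by~$|\Gamma|$. So $b_C$ is $0$ or~$1$. The congruences force all the $b_C$ to have the same value as~$b_1$.
\end{proof}

\begin{Exa}
Let $G=S_3$. Over $\bbQ$, the rings attached to the subgroups $1$, $C_2$ and $C_3$ have three, one and one blocks, so $\Cell_\bbQ$ has five indecomposable factors. Over $\bbZ_{(2)}$, the group ring has two blocks, $b_{C_2}$ is determined by $b_1$, and $b_{C_3}\in\{0,1\}$ is arbitrary; this leaves three factors. Over $\bbZ_{(3)}$, we get $b_1=b_{C_3}\in\{0,1\}$ with $b_{C_2}\in\{0,1\}$ arbitrary, which leaves two.
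\end{Exa}

\end{document}
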